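\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of the visibility of the periods of alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Costa and Quach-Hongler showed that a prime alternating knot with a
period $q\geq 3$ has a $q$-periodic alternating projection. We give a short
proof of their theorem, for all $q\geq 3$ at once.

\noindent One lemma on the 4-cycles of a plane graph provides a 2-complex which
contains the knot and is preserved by flypes. The period can be assumed to
preserve this complex, and its axis then shows where the projection has to be
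drawn. No structure trees, rational tangles or hyperbolic geometry are needed.
\end{abstract}

\section{Introduction}

Throughout, knots lie in $S^3$ and are oriented, maps are piecewise linear, and
homeomorphisms of $S^3$ preserve its orientation. Isotopies between
homeomorphisms of pairs are taken through homeomorphisms of pairs.

Our aim is a simpler proof of the following theorem of A. F. Costa and C. V.
Quach-Hongler \cite{cq}, which K. Boyle \cite{boy} obtained independently for
odd prime periods.

\medskip
\textbf{Visibility Theorem 3.1} \textit{A prime alternating knot with a period
$q\geq 3$ has a projection which is both alternating and $q$-periodic.}
\medskip

Like the earlier proofs, ours starts from the Flyping Theorem of Menasco and
Thistlethwaite \cite{meth}. It then proceeds in three steps.

1. To a minimal projection we attach a 2-complex, its \textbf{frame}, made of
Conway spheres, ribbons and parts of the projection sphere. A flype only moves a
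half-twist along a ribbon, so it preserves the frame. Sequences of flypes
therefore never have to be analysed.

2. The frame cuts $S^3$ into balls and solid tori. Hence the period can be
replaced by a periodic map which preserves the frame.

3. As $q\geq 3$, the axis of this map misses the Conway spheres. By Brouwer's
theorem, the tangles surrounding the axis are permuted freely. We copy the
smallest tangle of each orbit around that orbit. The resulting periodic
projection is minimal, hence alternating.

\subsection{Organization of the paper}

In \S 2 we construct the frame and prove its invariance. The Conway circles that
we use are those of Bonahon and Siebenmann \cite{bosi} and of Quach Hongler and
Weber \cite{quwe}, but no result about them is assumed. In \S 3 we carry out
steps 2 and 3 and deduce the divisibility of the crossing number by $q$. In \S 4
we compare the proof with earlier work.

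\section{Canonical Decomposition of a Projection}

\noindent A projection of a knot is \textbf{minimal} if no projection of that
knot has fewer crossings. We use the following classical result.

\begin{theorem}\label{minimal}
(Kauffman, Murasugi, Thistlethwaite \cite{ka,mu2,thi}) A projection of a prime
alternating knot is minimal if and only if it is reduced and alternating.
\end{theorem}

In this section $K$ is a prime alternating knot which is not a torus knot, and
$\Pi\subset S^2$ is a minimal projection of $K$. The projection $\Pi$ is prime:
if a circle met it in two points and had crossings on both sides, one side would
be unknotted and its crossings could be erased.

As in \cite{meth}, we place $K$ on $S^2$ except at a small ball around each
crossing, called a \textbf{bubble}. There the two strands run over the upper and
the lower hemisphere.

\subsection{Squares and lunes}

Let $Q\subset S^2$ be the graph dual to $\Pi$. Its vertices are the regions of
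$\Pi$, and its faces correspond to the crossings. It is bipartite by the
checkerboard colouring, and it has no multiple edges because $\Pi$ is prime.
Each face is bounded by a 4-cycle because $\Pi$ is reduced.

\begin{definition}
(1) A \textbf{square} is a 4-cycle of $Q$. A square \textbf{crosses} a square
$\sigma$ if it meets both components of $S^2\setminus\sigma$. If no square
crosses $\sigma$, then $\sigma$ is \textbf{uncrossed}.\newline
(2) Let $u,v$ be two vertices with at least three common neighbours. List all
their common neighbours in cyclic order as $w_1,\dots,w_k$. The paths $uw_iv$
cut $S^2$ into $k$ closed discs, the \textbf{lunes} of $u,v$.
\end{definition}

\begin{lemma}\label{squares}
(1) If $\sigma'$ crosses $\sigma$, then $\sigma'$ consists of two paths of
length 2 which join the same opposite vertices of $\sigma$, one on each side of
$\sigma$. In particular $\sigma$ crosses $\sigma'$.\newline
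(2) Let $u,v$ have at least three common neighbours. The boundary of each lune
is uncrossed. A square is uncrossed if and only if it lies in a lune and is
crossed by no square of that lune.
\end{lemma}

\begin{proof}
(1) On each side of $\sigma$, the square $\sigma'$ contains a path joining two
vertices of $\sigma$. Neither path is a single edge, because $Q$ is bipartite
and has no multiple edges. So both have length 2 and together they form
$\sigma'$. Their two ends have the same colour and are therefore opposite on
$\sigma$.

(2) Let $L$ be the lune bounded by $uw_1vw_2$, and suppose that a square crosses
$\partial L$. The two vertices given by (1) are not $u,v$, since these have no
common neighbour in the interior of $L$. So they are $w_1,w_2$, and there is a
path $w_1xw_2$ with $x\notin L$. This path must meet the path $uw_3v$, so
$x=w_3$. But $x$ and $w_3$ have different colours. Hence $\partial L$ is
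uncrossed, and likewise for the other lunes.

Consequently a square which meets the interior of a lune lies in that lune. In
particular, a square in a lune can be crossed only by a square in the same lune.
A square which lies in no lune misses all their interiors, so it is $uw_ivw_j$
with $i,j$ not consecutive. It is crossed by $uw_{i+1}vw_{j+1}$.
\end{proof}

\subsection{Canonical Conway circles and the frame}

Consider the uncrossed squares which do not bound a face. Fix a face of $Q$, and
for each of these squares take the disc that it bounds away from that face. Any
two of the discs are nested or have disjoint interiors. Push each square
slightly into its disc, moving it further when the disc is smaller. We obtain
disjoint circles, the \textbf{canonical Conway circles}. Each meets $\Pi$ in
four points, on the edges dual to its square.

This family is unique up to an isotopy preserving $\Pi$. Indeed, the order in
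which the circles meet an edge of $\Pi$ is dictated by the nested sets of
crossings which they cut off, and disjoint arcs in a region are determined by
their ends. The circles cut $S^2$ into \textbf{pieces}.

\begin{definition}
A piece is a \textbf{twisted band} if its boundary circles and its crossings, at
least three in all, can be ordered cyclically so that the part of $\Pi$ in the
piece consists of two arcs from each of them to the next.
\end{definition}

In a twisted band each such pair of arcs cuts off a rectangle. Joining the
rectangles by a half-twisted disc in each bubble gives the \textbf{ribbon} of
the twisted band. There is at least one boundary circle, since $K$ is not a
torus knot. So the ribbon is a disjoint union of \textbf{strips}, each with two
sides on $K$ and two ends on boundary circles.

\begin{remark}\label{luneband}
The lunes of a pair $u,v$ determine a twisted band. By Lemma \ref{squares}(2),
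each lune with more than one face gives a canonical circle, and all the other
canonical circles lie inside these. The piece outside them is a twisted band,
whose crossings are the lunes with one face.
\end{remark}

Cap off the canonical circles on both sides of $S^2$ by disjoint discs which
miss the bubbles. The resulting \textbf{Conway spheres} cut $S^3$ into
\textbf{chambers}, one for each piece.

\begin{definition}
The \textbf{frame} $Z$ of $\Pi$ is the union of:\newline
(1) the Conway spheres;\newline
(2) the ribbons of the twisted bands;\newline
(3) the pieces which are not twisted bands, together with the boundaries of
their bubbles.
\end{definition}

The frame is unique up to an isotopy of $(S^3,K)$. It is a cell complex whose
1-skeleton consists of $K$, the canonical circles and the equators of the
bubbles in (3). Its vertices are the points where $K$ meets these circles. Its
closed 2-cells are embedded discs: hemispheres, strips, parts of regions, and
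quarter-spheres and equatorial discs of bubbles. A homeomorphism
\textbf{respects} frames if it sends cells to cells and sends each kind of
constituent listed above to one of the same kind.

Cutting $S^3$ open along $Z$ gives compact manifolds which we call
\textbf{blocks}. A chamber whose piece is not a twisted band is cut into balls:
one above the piece, one below it, and the half-bubbles. The chamber of a
twisted band gives a single block, which is a solid torus. To see this, add to
the ribbon the discs of $S^2$ complementary to the piece. This gives an annulus
or a M\"obius band $M$ whose core lies in $S^2$. The balls complementary to the
chamber merely thicken these discs, so the block is the exterior of the
unknotted band $M$.

\subsection{Flypes and Flyping Theorem}

Call a homeomorphism \textbf{flat} if it carries $S^2$, the bubbles and the knot
of one projection to those of another. We allow it to exchange the two sides of
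$S^2$.

Suppose that $\Pi$ consists of a crossing $c$ and two tangles $A$ and $B$, placed
along a circle, each joined to the next by two parallel arcs. The corresponding
\textbf{flype} fixes $B$, turns $A$ rigidly through $\pi$ about the circle, and
makes a half-twist at each end of $A$. Thus $c$ is undone and a crossing appears
at the other end of $A$. The new projection is again minimal.

\begin{theorem}\label{flyping}
(Flyping Theorem \cite[Main Theorem]{meth}) Let $K$ be placed on a reduced prime
alternating projection. Every homeomorphism of $(S^3,K)$ is isotopic to a
composition of flypes and flat homeomorphisms.
\end{theorem}

\begin{proposition}\label{invariance}
Every homeomorphism of $(S^3,K)$ is isotopic to one which respects $Z$.
\end{proposition}

\begin{proof}
Since frames are unique up to isotopy, it suffices to show that each factor in
Theorem \ref{flyping} carries a frame to a frame, after an isotopy. This is
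clear for flat homeomorphisms. A flype in which $A$ has no crossing just slides
$c$, and one in which $B$ has no crossing also turns the whole picture over.
Both are isotopic to flat homeomorphisms.

Suppose then that $A$ and $B$ contain crossings. Let $u,v$ be the regions inside
and outside the ring formed by $c,A,B$. The three regions between parallel arcs
are common neighbours of $u,v$, and they are distinct because $Q$ has no
multiple edges. So $c$ is a lune of $u,v$, while $A$ and $B$ are unions of
lunes. The new dual graph is glued from the same discs in a new cyclic order,
those of $A$ being turned over. These discs are again the lunes of $u,v$, as none
has a common neighbour of $u,v$ in its interior. By Lemma \ref{squares}(2), the
uncrossed squares of the two graphs correspond to each other, lune by lune.

Now consider the chamber of the twisted band in Remark \ref{luneband}. The flype
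moves each ball complementary to this chamber rigidly. It therefore carries the
part of the frame in that ball to the corresponding part of the new frame. In
the chamber itself it removes a half-twist from the ribbon and inserts one
elsewhere, so it carries the old ribbon to the new one.
\end{proof}

\section{On Visibility Theorem 3.1}

We now prove:

\begin{theorem}\label{main}
A prime alternating knot with a period $q\geq 3$ has a $q$-periodic alternating
projection. This projection can be chosen minimal.
\end{theorem}

The terms have their usual meaning.

\begin{definition}
A knot $K$ has \textbf{period} $q$ if it is invariant under a rotation $\Phi$ of
$S^3$ of order $q$ whose axis misses $K$. A projection is
\textbf{$q$-periodic} if it is invariant, with its over- and under-crossings,
under a rotation of $S^2$ of order $q$ whose poles are not on the projection.
\end{definition}

The alternating torus knots are those of type $(2,s)$ \cite{mu1}, and their
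periods are 2 and the divisors of $s$ \cite[Chapter 14]{buzi}. Their standard
projections prove the theorem in this case. From now on $K$ is not a torus knot,
and $\Pi$ and $Z$ are as in \S 2.

\subsection{A period which respects the frame}

\begin{lemma}\label{straight}
$\Phi$ is isotopic to a homeomorphism $h$ of finite order which respects $Z$. If
$h$ preserves a block which is a solid torus, then in suitable coordinates
$S^1\times D^2\subset\mathbb{C}^2$ it acts there by $(z,w)\mapsto(az,bw)$ or by
$(z,w)\mapsto(\bar z,\bar w)$.
\end{lemma}

\begin{proof}
By Proposition \ref{invariance}, $\Phi$ is isotopic to a homeomorphism $f$ which
respects $Z$. Applying Alexander's trick to the edges and then to the 2-cells, we
make $f|_Z$ simplicial on the barycentric subdivision. This isotopy extends over
collars of the boundaries of the blocks. Now $f$ has finite order on $Z$ and on
these boundaries.

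Let $W,f(W),\dots,f^{j-1}(W)$ be an orbit of blocks, and put $\varphi=f^j|_W$.
We claim that $\varphi|_{\partial W}$ has an extension $\varphi'$ to $W$ of
finite order. If $W$ is a ball, take the cone. If $W$ is a solid torus,
$\varphi|_{\partial W}$ is conjugate to an orientation-preserving isometry of a
flat torus. Its linear part preserves the meridian up to sign, and so equals
$\pm\mathrm{Id}$. Hence $\varphi|_{\partial W}$ is given by one of the two
formulas in the statement, and we extend it by the same formula.

Two homeomorphisms of a ball or of a solid torus which agree on the boundary are
isotopic relative to the boundary. (For a solid torus, first make them agree on
a meridian disc; then use Alexander's trick.) So we can isotope $f$ inside
$f^{j-1}(W)$ until $f^j|_W=\varphi'$. Doing this for every orbit gives $h$.
\end{proof}

Next we check that $h$ still has an axis. The argument is the classical one of
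Borel and of Conner and Raymond \cite{cora}.

\begin{lemma}\label{axis}
The homeomorphism $h$ has order $q$. There is a circle $\alpha$, disjoint from
$K$, which is the fixed point set of $h^j$ for all $0<j<q$.
\end{lemma}

\begin{proof}
The universal cover $\widetilde X$ of $X=S^3\setminus K$ is contractible
\cite{pa}. Its deck group $\Gamma$ has trivial centre, since $K$ is not a torus
knot \cite[Chapter 6]{buzi}. An orientation-preserving homeomorphism of finite
order $>1$ of a connected 3-manifold has as fixed point set a 1-manifold without
boundary, possibly empty. When the order is prime, Smith theory
\cite[Chapter III]{bre} shows that this set is a line in the case of
$\widetilde X$, and is a circle or empty in the case of $S^3$.

Let $\psi$ be a lift to $\widetilde X$ of a power of $\Phi$ or of $h$. \emph{If
$\psi$ commutes with $\Gamma$, then $\psi=\mathrm{Id}$.} Indeed, some positive
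power of $\psi$ is a central element of $\Gamma$, so $\psi$ has finite order. If
$\psi\neq\mathrm{Id}$, one of its powers has prime order. Then $\Gamma$ acts
freely and properly on the fixed line of that power, and so is cyclic, which is
false.

Choose a lift $\widetilde\Phi$ of $\Phi$ with a fixed point; it has order $q$.
Lifting the isotopy gives a lift $\tilde h$ of $h$ which induces, by
conjugation, the same automorphism of $\Gamma$. By the previous paragraph, the
orders of $\widetilde\Phi$ and $\tilde h$ both equal the order of this
automorphism. So $\tilde h$ has order $q$. It preserves the fixed line of one of
its powers of prime order, and a homeomorphism of a line of finite order has a
fixed point. Thus $\tilde h$ has a fixed point. It follows that $h$ has order
$q$ and fixes a point of $X$.

For $0<j<q$, the fixed point set of $h^j$ is a non-empty closed 1-manifold
contained in the fixed circle of a power of prime order. It is therefore a
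circle, and it contains the fixed circle $\alpha$ of $h$, so it equals $\alpha$.
Finally $h$, like $\Phi$, preserves the orientation of $K$. If it fixed one
point of $K$ it would fix them all, and $\alpha=K$ would not meet $X$.
\end{proof}

\subsection{The chamber of the axis}

\begin{lemma}\label{free}
Suppose that $q\geq 3$.\newline
(1) If $h$ preserves a 2-sphere $S\subset S^3$, it preserves each side of
$S$.\newline
(2) The axis $\alpha$ lies in the interior of a chamber $V$. The group
$\langle h\rangle$ preserves $V$ and permutes freely the closed balls
$B_1,\dots,B_r$ complementary to $V$ (possibly $r=0$).
\end{lemma}

\begin{proof}
We use Ker\'ekj\'art\'o's theorem \cite{coko}: an orientation-preserving
homeomorphism of $S^2$ of finite order is conjugate to a rotation.

(1) If $h$ exchanged the sides, $\alpha$ would lie in $S$. Then $h^2$ would
preserve the orientation of $S$ and fix a circle on it, so it would fix $S$
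pointwise. But $h^2$ fixes only $\alpha$.

(2) Suppose that $\alpha$ meets a Conway sphere. These spheres are disjoint, so
$h$ preserves that sphere, and by (1) each of its sides. Hence $h$ permutes the
two points at which $K$ enters a given side, and $h^2$ fixes them. This
contradicts $\alpha\cap K=\varnothing$. So $\alpha$ lies in the interior of one
chamber $V$, and $h(V)=V$. If $h^j(B_i)=B_i$ with $0<j<q$, Brouwer's theorem
would give a point of $\alpha$ in $B_i$, which is impossible.
\end{proof}

\subsection{Proof of Visibility Theorem 3.1 and Applications}

\subsubsection{Proof of Visibility Theorem 3.1}

\begin{proof}
Let $n$ be the number of crossings of $\Pi$. By Theorem \ref{minimal}, it
suffices to find a $q$-periodic projection of $K$ with at most $n$ crossings.

Let $P$ be the piece of the chamber $V$, and let $m$ be its number of crossings.
The tangle $K\cap B_i$ is drawn on the disc $\Delta_i=B_i\cap S^2$, say with
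$n_i$ crossings. Thus $n=m+\sum n_i$.

In each orbit of balls choose one, $B_i$, with $n_i$ smallest. In $h^j(B_i)$
replace the disc and its bubbles by the images under $h^j$ of $\Delta_i$ and its
bubbles. This is well defined because the action on the balls is free. We obtain
an $h$-invariant family of discs $\Delta'_i\subset B_i$ with
$\partial\Delta'_i=\partial\Delta_i$, on which the tangles $K\cap B_i$ are drawn
with $n'_i\leq n_i$ crossings.

\begin{enumerate}
\item Case where $P$ is not a twisted band.

Here $P$ and its bubbles belong to the frame, so $h$ preserves them. The sphere
$S'=P\cup\Delta'_1\cup\dots\cup\Delta'_r$ is $h$-invariant and carries a
projection of $K$ with $m+\sum n'_i\leq n$ crossings. By Lemma \ref{free}(1),
$h$ preserves the sides of $S'$. It therefore sends over-strands to
over-strands, and $h|_{S'}$ is conjugate to a rotation of order $q$. No power
$h^j\neq\mathrm{Id}$ preserves a bubble, since it would fix the ends of the
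oriented over-strand. So the poles avoid the bubbles as well as $K$, and the
projection is $q$-periodic.

\item Case where $P$ is a twisted band.

The axis misses the ribbon. Otherwise $h$ would preserve a strip, and $h^2$
would preserve its ends and hence one of the balls $B_i$. So $\alpha$ lies in
the interior of the solid torus block $W$ of $V$. As $q\geq 3$ and $h$ has fixed
points in $W$, Lemma \ref{straight} shows that $h$ acts on $W$ by
$(z,w)\mapsto(z,bw)$. Thus $\alpha$ is the core of $W$.

The ribbon and the discs $\Delta'_i$ form an $h$-invariant band $M'$. Each
$\Delta'_i$ is isotopic to $\Delta_i$ in $B_i$ relative to its boundary, so $M'$
is isotopic to the band $M$ of \S 2.2. Hence $M'$ is unknotted and has $t$
half-twists, where $|t|\leq m$. Recall that $t$ is an isotopy invariant, being
the linking number of the boundary with the core.

Denote images in $S^3/\langle h\rangle$ by a bar. This quotient is the union of
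two solid tori, regular neighbourhoods of $\bar\alpha$ and of $\overline{M'}$.
It is simply connected, because loops based on $\bar\alpha$ lift to loops. So it
is a 3-sphere, in which $\bar\alpha$ and the core of $\overline{M'}$ form a Hopf
link. We may therefore arrange that $\bar\alpha$ is the polar axis of a
projection sphere, and that $\overline{M'}$ runs once along the equator, lying
flat except for $\bar t$ half-twists in one strip. The balls $\overline{B_i}$
are thickened parts of this band, and their tangles are drawn on it.

Lift this picture to $S^3$. We obtain a $q$-periodic projection of $K$, in which
$M'$ has $q\bar t$ half-twists. Hence $q\bar t=t$, and the number of crossings
is $|t|+\sum n'_i\leq m+\sum n_i=n$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
In \cite{cq} the period is taken to be strict, meaning that $K$ has no period
$pq$ with $p\geq 2$. The projection obtained above is then strictly $q$-periodic
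too, because every period of a projection is a period of the knot.
\end{remark}

\subsubsection{Applications}

The rotation of a $q$-periodic projection permutes the crossings freely. Since
our projection is minimal, we recover the following result of \cite{cq}.

\begin{proposition}
If a prime alternating knot has a period $q\geq 3$, then $q$ divides its
crossing number.
\end{proposition}

The trefoil has period 2 and three crossings, so the hypothesis $q\geq 3$ is
needed here. The other applications in \cite{cq}, to invariant Seifert surfaces
of minimal genus and to the knot $12a_{634}$, follow from Theorem \ref{main} as
explained there.

\section{Addendum}

The closest work is \cite{cq}. From it we keep the use of Conway circles, the
two cases for the central piece, and the idea of copying a tangle around its
orbit. That proof quotes from \cite{quwe} the existence and uniqueness of the
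canonical decomposition and the theorem on the position of flypes. Here Lemma
\ref{squares} does the work of both. The fact that the canonical circles are
those which no other circle crosses essentially is remarked in
\cite[\S 3.5]{quwe}, by analogy with Neumann and Swarup \cite{nesw}; we take it
as the definition. The proof in \cite{cq} goes on to collapse the rational
tangles, to treat rational knots separately, and to study the fixed points of an
automorphism of the essential structure tree. Lemma \ref{free} replaces these
steps.

The Flyping Theorem describes a period only up to isotopy. The return to a map
of order $q$ with an axis is left implicit in \cite{cq}, and is supplied here by
Lemmas \ref{straight} and \ref{axis}. Boyle \cite{boy} uses hyperbolicity and
Mostow rigidity at this point. His proof for odd prime $q$ commutes and merges
flypes until at most one remains, and he treats involutions by related methods
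in \cite{boy2}. For projections without flypes, the Flyping Theorem is combined
with Borel's theorem in \cite{sta}.

\end{document}
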